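\documentclass[oneside,10pt]{amsart}

\usepackage{amssymb}
\newtheorem{Lemma}           {Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Theorem}  [Lemma]{Theorem}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Mass formulas and Schur indices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $W$ be a Weyl group, and let $K$ be a local field whose residue field has
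$q$ elements. We show that the Artin conductor of a homomorphism from the
absolute Galois group of $K$ to $W$ can be redefined in the wildly ramified
case, as a positive integer, so that the total mass of these homomorphisms is
the same polynomial in $q^{-1}$ for all $K$. Thus every Weyl group has a mass
formula, in the sense of Wood. The only obstruction is a congruence modulo
$q-1$, which we compute in terms of Schur indices. When $q$ is even, the
computation applies to every finite group.
\end{abstract}
\maketitle

Let $G$ be a finite group, with $k(G)$ conjugacy classes. Let $K$ be a
nonarchimedean local field, with absolute Galois group $\Gamma=\Gamma_K$ and
with residue field of order $q$ and characteristic $p$. A \emph{counting
function} $c$ for $G$ attaches a nonnegative integer to each conjugacy class
of continuous homomorphisms $\rho:\Gamma_K\to G$, for each $K$. Its mass is
$$
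M(K,c):=\frac1{|G|}\sum_{\rho}q^{-c(\rho)}.
$$
Following M. M. Wood \cite{Wood}, we call $c$ \emph{proper} if $c(\rho)$
depends only on the image of the inertia group whenever $p\nmid|G|$. We say that
$G$ has a \emph{mass formula} if there are a proper $c$ and a polynomial $f$
such that $M(K,c)=f(q^{-1})$ for all $K$. Our purpose is to prove that every
Weyl group has a mass formula. The proof comes down to determining
$$
N_K(G):=|\Hom(\Gamma_K,G)|/|G|
$$
modulo $q-1$, when $K$ has characteristic $0$.

M. Bhargava \cite{Bhargava} found a mass formula for the symmetric groups.
K. S. Kedlaya \cite{Kedlaya} considered an arbitrary Weyl group, with $c$ the
Artin conductor of the reflection representation. He obtained a mass formula
in type $B$. He and D. Gulotta showed that in types $G_2$ and $D$ the expected
formula holds for odd $p$, but can fail for $p=2$. This raised the question of
whether other weights give a formula for every Weyl group. Wood \cite{Wood}
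found such weights for all groups that are built from symmetric groups by
direct and wreath products. Her constructions do not reach the groups of
type $E$, for example.

Our result has two limitations. It is an existence theorem: the weights of the
wildly ramified homomorphisms involve choices, and we have no formula for them in
terms of ramification groups. Also, for odd $p$ we determine $N_K(G)$ modulo
$q-1$ only under a hypothesis on $G$. What we prove in Lemma \ref{L:weights}
and Theorem \ref{T:main} is enough for the following.

\begin{Corollary}\label{C:Weyl}
Let $W$ be a Weyl group, and let $a(w)$ be the codimension of the fixed space
of $w\in W$ in the reflection representation. There is a counting function $c$
for $W$ such that, for every $K$,
$$
M(K,c)=\sum_w q^{-a(w)},
$$
where $w$ ranges over representatives of the conjugacy classes of $W$.
Moreover $c(\rho)$ depends only on the restriction of $\rho$ to the inertia
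group, is the Artin conductor if $\rho$ is tame, and is positive if $\rho$ is
wild.
\begin{proof}
Every representation of $W$ can be realized over $\Q$ \cite{Springer}. By Lemma
\ref{L:weights}, we have to show that $N_K(W)\equiv k(W)\pmod{q-1}$ when $K$
has characteristic $0$. Both sides are multiplicative, so we may take $W$ to be
irreducible. If $p=2$, the congruence is given by Theorem \ref{T:main}. If $p$
is odd and $W$ has classical type, then the Artin conductor itself has the
required mass \cite{Bhargava,Kedlaya}, and the congruence follows from Lemma
\ref{L:weights}.

Let $W$ have exceptional type. In order to apply Theorem \ref{T:main}, we check
two things for each solvable subgroup $H$ of $W$: the Schur indices of $H$ over
$K$ divide $4$, and the odd part of $(\Z/|H|\Z)^\times$ is cyclic. Recall that
these indices are $1$ if $p\nmid|H|$, divide $2$ if $p=2$, and divide $p-1$ if
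$p$ is odd \cite{Yamada}. As $|W|$ divides $2^{14}3^55^27$, both statements
hold if $7\nmid|H|$.

Suppose that $7$ divides $|H|$. Since $3$ has order $6$ modulo $7$, a Hall
$\{3,7\}$-subgroup of $H$ has a normal subgroup of order $7$. But $W$ has no
element of order $21$ \cite{Carter}. So $9\nmid|H|$, which gives the second
statement. It also implies that no Schur index of $H$ is divisible by $3$
\cite[10.9]{Isaacs}, which gives the first.
\end{proof}
\end{Corollary}

We begin by reducing the construction of weights to a congruence.
Suppose that $G$ has a rational character table. Let $a$ be an integer valued
class function on $G$, with $a(1)=0$ and $a(g)>0$ for $g\ne1$. Say that $a$
\emph{extends to $K$} if integers $c(\rho)$ can be chosen, for
$\rho\in\Hom(\Gamma_K,G)$, such that:
\begin{itemize}
\item $c(\rho)$ depends only on the $G$-class of the restriction of $\rho$ to
the inertia group $I$;
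\item $c(\rho)=a(g)$ if $\rho$ is tame and $\rho(I)=\langle g\rangle$, and
$c(\rho)>0$ if $\rho$ is wild;
\item $M(K,c)=\sum_gq^{-a(g)}$, summed over representatives of the classes of
$G$.
\end{itemize}

\begin{Lemma}\label{L:weights}
If $K$ has characteristic $p$, then $a$ extends to $K$. If $K$ has
characteristic $0$, then $a$ extends to $K$ if and only if
$N_K(G)\equiv k(G)\pmod{q-1}$.
\begin{proof}
Call the $G$-class of $\rho|_I$ the type of $\rho$. As
$\Gamma=I\rtimes\hat\Z$, the restriction $\rho|_I$ has exactly
$|C_G(\rho(I))|$ extensions to $\Gamma$. So there are $|G|$ homomorphisms of
each type, and $M(K,c)$ is the sum of $q^{-c}$ over the types. In
characteristic $0$ there are $N_K(G)$ types. Reduction modulo $q-1$ now shows
that the congruence is necessary.

The tame quotient of $\Gamma$ is generated by a Frobenius element $\sigma$ and
a generator $\tau$ of tame inertia, with $\sigma\tau\sigma^{-1}=\tau^q$. Each
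$p$-regular $y\in G$ is conjugate to $y^q$. So the tame types correspond to
the $p$-regular classes. Let $g_1,\ldots,g_s$ represent the other classes. We
must weight the wild types so that they have total mass $\sum_iq^{-a(g_i)}$.
If $s=0$ there are no wild types, so assume that $s>0$.

In characteristic $p$ the set of wild types is countable, and it is infinite
by Artin-Schreier theory. Use the weights $a(g_2),\ldots,a(g_s)$, together with
$q-1$ copies of $a(g_1)+j$ for each $j\geq1$.

In characteristic $0$ we claim that there are at least $k(G)$ types. By class
field theory there is a homomorphism $\lambda:\Gamma\to\Z_p$ that maps wild
inertia onto $\Z_p$. Choose $\iota\in I$ above $\tau$ with $\lambda(\iota)=1$.
Let $g\in G$ have $p$-part $x$ and $p'$-part $y$. By rationality, some
$h\in C_G(x)$ conjugates $y$ to $y^q$. Let $\rho_0$ be the tame homomorphism
with $\rho_0(\tau)=y$ and $\rho_0(\sigma)=h$. Then
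$\gamma\mapsto\rho_0(\gamma)x^{\lambda(\gamma)}$ is a homomorphism that sends
$\iota$ to $g$. This proves the claim.

If the congruence holds, there are therefore $s+j(q-1)$ wild types, for some
$j\geq0$. Start with the list $a(g_1),\ldots,a(g_s)$. Replacing an entry $n$ by
$q$ copies of $n+1$ preserves the mass and lengthens the list by $q-1$. After
$j$ such steps we have a suitable list of weights.
\end{proof}
\end{Lemma}

From now on $K$ has characteristic $0$. Characters take their values in an
algebraic closure $\Kb$ of $K$, and $\mu_n$ is the group of $n$-th roots of
unity in $\Kb$. We write $\|\ \|$ for the normalized absolute value of $K$.
So $\|n\|^{-1}$ is a power of $q$, for each positive integer $n$. For
$\beta\in\Br(K)=H^2(K,\Kb{}^\times)$ we set
$\eps(\beta):=\exp(2\pi i\,{\rm inv}\,\beta)$. All actions and cochains are
continuous, and all complements in profinite groups are closed. We need two
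theorems of J. Tate \cite[II.5]{Serre}:

\begin{Lemma}\label{L:Tate}
Let $V$ be a finite $\Gamma$-module, and set $V^*:=\Hom(V,\Kb{}^\times)$. Then
the cup product $H^i(K,V)\times H^{2-i}(K,V^*)\to\Br(K)$ is a perfect pairing
of finite groups, and $|H^0(K,V)|\,|H^2(K,V)|=\big\||V|\big\|\,|H^1(K,V)|$.
\end{Lemma}

Let $\ell$ be a prime, and let $1\to\mu_\ell\to Q\to V\to1$ be a central
extension of finite $\Gamma$-groups. Suppose that $V$ is an irreducible
$\F_\ell\Gamma$-module on which the commutator form is nondegenerate. Then
$V\cong V^*$ and $\dim V\geq2$. So $H^0(K,V)=H^2(K,V)=0$. The connecting map
$\delta:H^1(K,V)\to H^2(K,\mu_\ell)$ is quadratic:
$\delta(y+z)-\delta(y)-\delta(z)$ is the cup product of $y$ and $z$, up to a
fixed sign. This is due to Yu. G. Zarhin; see \cite{PoonenRains}. We evaluate
the Gauss sum of $\delta$ by finding a self-orthogonal subgroup. For odd $p$,
such subgroups are familiar from work on presentations of $\Gamma$
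\cite{JannsenWingberg}.

\begin{Lemma}\label{L:Gauss}
Suppose that $\ell=p$ and that wild inertia acts trivially on $Q$. If $p$ is
odd, assume that $\delta(-z)=\delta(z)$ for all $z$. If $p=2$, assume that
$V^I=0$. Then $\sum_{z\in H^1(K,V)}\eps(\delta z)=|H^1(K,V)|^{1/2}$.
\begin{proof}
It is enough to find a subgroup $\cL=\cL^\perp$ on which $\delta$ vanishes.
For then every other coset of $\cL$ contributes $0$ to the sum.

Let $L/K$ be a finite tame Galois extension such that $\Gamma_L$ acts
trivially on $Q$. Its group $D$ has a normal $p$-complement. This has no
nonzero fixed points on $V$, as $V$ is irreducible and nontrivial. So $V$ is a
cohomologically trivial $D$-module, and restriction embeds $H^1(K,V)$ in
$H^1(L,V)=H^1(L,\F_p)\otimes V$.

Let $e$ be the absolute ramification index of $L$, and set $m:=pe/(p-1)$. By
Kummer theory, the unit filtration of $L^\times$ gives a filtration
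$H^1(L,\F_p)=U_0\supset\cdots\supset U_{m+1}=0$. We use the following standard
facts \cite{FesenkoVostokov}. The group $U_m$ consists of the unramified
classes. For $0<i<m$ the quotient $U_i/U_{i+1}$ is zero if $p\mid i$, and is
otherwise ${\mathfrak m}_L^i/{\mathfrak m}_L^{i+1}$, twisted by the dual of
$\mu_p$. Finally $U_i^\perp=U_{m+1-i}$, under the Hilbert symbol. A Sylow
$p$-subgroup of $D$ acts faithfully on the residue field of $L$. So
$U_i/U_{i+1}$ is a projective $\F_pD$-module, for $0<i<m$.

Set $J_L:=U_{\lfloor m/2\rfloor+1}$ and $\cL:=\cores(J_L\otimes V)$. If $p$ is
odd, then $J_L^\perp=J_L$. If $p=2$, then $J_L^\perp/J_L$ is a quotient of
$2\cO_L/2{\mathfrak m}_L$, on which inertia acts trivially. So in both cases
$(J_L^\perp\otimes V)^D=(J_L\otimes V)^D$. The latter group is $\res\cL$,
because $J_L\otimes V$ is cohomologically trivial. Restriction is adjoint to
corestriction, whence $\cL^\perp=\res^{-1}(J_L^\perp\otimes V)=\cL$. In
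particular $\delta$ is additive on $\cL$. If $p$ is odd it is also even, and
so it vanishes there.

Suppose that $p=2$. Let $T$ be the maximal tame extension of $K$. Then
$\Delta:=\Gal(T/K)$ has cohomological $2$-dimension $1$. Let
$J\subset H^1(T,\F_2)$ be the union of the images of the $J_L$. The image of
$J_L$ is the projective $\F_2D$-module $J_L/U_m$. Passing to the limit, we get
$H^1(\Delta,J)=H^1(\Delta,J\otimes J)=0$. Also $(J\otimes J)^\Delta$ is
spanned by the norms from $L$ to $K$ of the $x\otimes y$, for $x,y\in J_L$ and
varying $L$. The kernel of $J\otimes J\to S^2J$ is the image of the map
$x\otimes y\mapsto x\otimes y+y\otimes x$. As $H^1(\Delta,-)$ is right exact,
it vanishes on this kernel. So $(J\otimes J)^\Delta$ maps onto
$(S^2J)^\Delta$.

Let $T'/T$ be the elementary abelian extension with character group $J$, and
set $\overline\Gamma:=\Gal(T'/K)$. The Hochschild-Serre spectral sequence
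shows that restriction embeds $H^2(\overline\Gamma,\F_2)$ in
$H^2(\Gal(T'/T),\F_2)^\Delta=(S^2J)^\Delta$. Thus
$H^2(\overline\Gamma,\F_2)$ is spanned by the classes $\cores(x\cup y)$, with
$x,y\in J_L$. These inflate to $0$ in $H^2(K,\F_2)$, as
$J_L\subset J_L^\perp$. But each $z\in\cL$ is inflated from
$\overline\Gamma$, and so the same is true of $\delta(z)$. We deduce that
$\delta(z)=0$.
\end{proof}
\end{Lemma}

By a \emph{$\Gamma$-extension} of a finite group $N$ we mean a profinite group
$\cE$ that has $N$ as a normal subgroup, with $\cE/N=\Gamma$. It acts on $\Kb$
through $\Gamma$.

Let $\cG$ be a $\Gamma$-extension of an elementary abelian $\ell$-group $V$ of
order $d^2>1$. Suppose that $\cG$ acts by semilinear automorphisms on
$B=\End(Y)$, where $Y$ is a $d$-dimensional $\Kb$-space, and that $V$ acts
faithfully, with $B^V=\Kb$. Let $\cH$ be a complement to $V$ in $\cG$. The
semilinear bijections of $Y$ that induce elements of $\cH$ form an extension
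of $\Gamma$ by $\Kb{}^\times$. Its class $b(\cH)\in\Br(K)$ is, up to sign, the
class of the central simple $K$-algebra $B^\cH$. Set
$$
S(\cG):=\frac1{|V|}\sum_\cH\eps(-b(\cH)).
$$

\begin{Lemma}\label{L:ramified}
Suppose that $V$ is irreducible as $\Gamma$-module. Then $S(\cG)=\|d\|^{-1}$,
unless perhaps $\ell=2$ and $V$ is unramified. In that case
$S(\cG)=\pm\|d\|^{-1}$.
\begin{proof}
Each $v\in V$ acts as conjugation by a unit $u_v$ of $B$. Our hypotheses imply
that the commutator form of the $u_v$ is nondegenerate. So the $u_v$ are a
basis of $B$, and $V$ is the group of all linear automorphisms of $B$ that fix
each line $\Kb u_v$. Every isometry of $V$ is induced by a linear automorphism
of $B$, as a twisted group algebra of $V$ over $\Kb$ is determined by its
commutator form.

We choose a group $R$ of isometries of $V$. If $\ell$ is odd, let
$R=\{\pm1\}$. If $\ell=2$, let $\Gamma_V$ be the image of $\Gamma$ in
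${\rm GL}(V)$, and distinguish three cases:
\begin{itemize}
\item[(a)] if $V$ is unramified, let $R=\Gamma_V$;
\item[(b)] if $V$ is tame but ramified, let $R$ be the image of $I$;
\item[(c)] if $V$ is wild, let $R$ be a minimal normal subgroup of $\Gamma_V$
inside the image of wild inertia.
\end{itemize}
As $V$ is irreducible, $R$ has order prime to $\ell$ and $V^R=0$. By the
Schur-Zassenhaus theorem, $R$ lifts to a group of linear automorphisms of $B$,
and $V$ permutes the lifts regularly. Identify $R$ with one of them. Its
stabilizer $\cH_0$ in $\cG$ is a complement to $V$. We let $\Gamma$ act on $B$
through $\cH_0$.

Let $X$ be the abelian group $(\bigcup_v\Kb{}^\times u_v)/\mu_\ell$. Then
$[X,R]$ is an elementary abelian $\ell$-group that maps onto $V$. It is killed
by the norm of $R$, so it meets the scalars trivially. Its preimage $Q$ is
therefore a $\Gamma$-stable extension of $V$ by $\mu_\ell$. If $\cH$ is the
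twist of $\cH_0$ by a cocycle $z$, then $b(\cH)=b(\cH_0)+\delta(z)$. Thus
\begin{equation}\label{E:S}
S(\cG)=\frac1{|H^0(K,V)|}\sum_{z\in H^1(K,V)}\eps(-b(\cH_0)-\delta z).
\end{equation}
Here $H^0(K,V)=0$, and $|H^1(K,V)|=\|d\|^{-2}$ by Lemma \ref{L:Tate}.

If $\ell=2$, inversion on $Q$ extends to an anti-automorphism of $B$ that
commutes with $\Gamma$. So $2b(\cH_0)=0$. As $\delta$ is a nondegenerate
quadratic form over $\F_2$, we get $S(\cG)=\pm\|d\|^{-1}$. This deals with case
(a), which we now exclude.

We claim that $\sum_z\eps(\delta z)=\|d\|^{-1}$. If $\ell\ne p$, then
$H^1(K,V)=0$ and this is clear. Let $\ell=p$. Then wild inertia acts trivially
on $V$ and on $\mu_p$. So it commutes with $R$, and acts on $Q$ through
$\Hom(V,\mu_p)^R=0$. If $p$ is odd, the action of $R$ shows that
$\delta(-z)=\delta(z)$. If $p=2$, we are in case (b). So Lemma \ref{L:Gauss}
gives the claim. It remains to prove that $B^\Gamma$ is split.

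An automorphism $r$ of a matrix algebra over $\Kb$, of order $n$ prime to the
degree, is induced by a unique unit $t$ with $t^n=1$ and $\det t=1$. Suppose
that $\ell$ is odd, or that we are in case (b). Then $R=\langle r\rangle$ is
cyclic, and $\gamma r\gamma^{-1}=r^{\kappa(\gamma)}$ for $\gamma\in\Gamma$,
where $\kappa$ is the cyclotomic character. So $\gamma(t)=t^{\kappa(\gamma)}$,
and the spectral idempotents $\frac1n\sum_j\zeta^{-j}t^j$ lie in $B^\Gamma$.
The only line $\Kb u_v$ fixed by $r$ is $\Kb$. Hence
$\tr(t)\tr(t^{-1})=\tr(r|B)=1$, and one of these idempotents has rank prime to
$\ell$. As $d$ is a power of $\ell$, the algebra $B^\Gamma$ is split.

In case (c) the prime $p$ is odd, and we borrow a device from E. C. Dade's
theory of endo-permutation modules \cite{Dade}. The space $V$ is the
orthogonal sum of the nonzero fixed spaces $V_j$ of the subgroups of index $p$
in $R$. These are permuted transitively by $\Gamma$. Correspondingly
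$B=\bigotimes_jB_j$, and $B^\Gamma$ is the corestriction of $B_1^{\Gamma_1}$,
where $\Gamma_1$ is the stabilizer of $V_1$. So we need only split
$B_1^{\Gamma_1}$.

The group $R$ acts on $B_1$ through a group $\langle r\rangle$ of order $p$.
Let $t\in B_1$ be the corresponding unit; then $\Gamma_1$ stabilizes
$\langle t\rangle$. Let $\cO$ be the valuation ring of $\Kb$, with maximal
ideal ${\mathfrak m}$. The $\cO$-span of the $2$-group $Q\cap B_1$ is
$\End(\Lambda)$, for a free $\cO$-module $\Lambda$. As $r$ acts freely on
$V_1\setminus\{0\}$, the $\langle t\rangle$-module
$\End(\Lambda/{\mathfrak m}\Lambda)$ is the sum of a trivial line and a free
module. So $\Lambda/{\mathfrak m}\Lambda$ has just one nonfree Jordan block,
and $\hat H^0(\langle t\rangle,\Lambda/{\mathfrak m}\Lambda)$ is a line.

The action of $\Gamma_1$ on $B_1$ is induced by semilinear bijections of
$\Lambda$. These normalize $\langle t\rangle$, and so they act on that line.
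Their factor set, which has values in $\cO^\times$, is therefore a coboundary
modulo ${\mathfrak m}$. Since $1+{\mathfrak m}$ is uniquely $2$-divisible, the
class of $B_1^{\Gamma_1}$ has odd order. But its degree is a power of $2$. So
it is split.
\end{proof}
\end{Lemma}

We turn to Clifford theory. Let $\cE$ be a $\Gamma$-extension of $N$, and let
$M\leq N$ be normal in $\cE$. Then $\cE$ acts on $\Irr(M)$ by
$({}^x\theta)(m):=x(\theta(x^{-1}mx))$. Suppose that $\theta$ is fixed, and is
afforded by $D:M\to{\rm GL}(U)$. Consider the pairs $(x,T)$, where $x\in\cE$
and $T$ is an $x$-semilinear bijection of $U$ with $TD(m)T^{-1}=D(xmx^{-1})$
for all $m\in M$. Modulo the pairs $(m,D(m))$, they form an extension
$\cF_\theta$ of $\cE/M$ by $\Kb{}^\times$. When $M=N$, this extension has a
class $\beta(\cE,\theta)\in\Br(K)$, and we set
$$
w(\cE,\theta):=\eps(\beta(\cE,\theta))\,\big\|\theta(1)/|N|\big\|.
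$$

\begin{Lemma}\label{L:Clifford}
Suppose that $N/M$ is solvable, and that $\Theta$ is an $\cE$-stable subset of
$\Irr(M)$. Then
$$
\sum_\chi w(\cE,\chi)=\frac1{|N:M|}\sum_\cH\sum_{\theta\in\Theta^\cH}w(\cH,\theta).
$$
Here $\chi$ ranges over the $\cE$-fixed irreducible characters of $N$ that lie
over $\Theta$, and $\cH/M$ ranges over the complements to $N/M$ in $\cE/M$.
\begin{proof}
We use induction on $|N:M|$, for all $K$ at once, the case $M=N$ being
trivial. Suppose that $M<M'<N$, with $M'$ normal in $\cE$. Apply the inductive
hypothesis to $M'\leq N$ in $\cE$, and then to $M\leq M'$ in each of the
resulting subgroups $\cH'$. This gives the result, as each $\cH$ lies in a
unique $\cH'$, namely $\cH M'$. So we may assume that $V:=N/M$ is an
irreducible $\F_\ell\Gamma$-module.

Both sides are sums over the $\cE$-stable $N$-orbits in $\Theta$. Let $\theta$
lie in such an orbit. Its stabilizer $\cE_\theta$ is a $\Gamma$-extension of
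$N_\theta$. The Clifford correspondence preserves fixed characters and the
ratio $\chi(1)/|N|$. It also preserves $\beta$, as one sees by restricting
each $T$ to the $\theta$-isotypic subspace. On the right, each of the
$|N:N_\theta|$ conjugates of $\theta$ makes the same contribution. So we may
assume that $\Theta=\{\theta\}$. Let $\hat V$ be the preimage of $V$ in
$\cF_\theta$. Its commutator form on $V$ is either trivial or nondegenerate.

Suppose that $\hat V$ is abelian. Then $1\to\Kb{}^\times\to\hat V\to V\to1$ is
a sequence of $\Gamma$-modules, with class $\eta\in H^1(K,V^*)$. Also
$\cF_\theta$ has a class $\xi\in H^2(K,\hat V)$. The characters of $N$ over
$\theta$ are the extensions of $\theta$, and they correspond to the
retractions $\phi:\hat V\to\Kb{}^\times$. Such a character $\chi$ is fixed
precisely when $\phi$ is equivariant, and then $\beta(\cE,\chi)=\phi_*\xi$.

If $\eta\ne0$, the left side is $0$. The complements, if any, form a torsor
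under $Z^1(K,V)$, and twisting by $z$ adds $\pm z\cup\eta$ to
$\beta(\cH,\theta)$. So the right side is $0$, by duality. If $\eta=0$, write
$\hat V=\Kb{}^\times\times V$ and $\xi=(\beta_0,\xi')$. After division by
$\eps(\beta_0)\big\|\theta(1)/|M|\big\|$, the left side becomes
$\big\||V|\big\|^{-1}\sum_{\lambda\in H^0(K,V^*)}\eps(\lambda_*\xi')$. If
$\xi'\ne0$, this is $0$ and there are no complements. If $\xi'=0$, it is
$\big\||V|\big\|^{-1}|H^2(K,V)|$, while the right side becomes
$|H^1(K,V)|/|H^0(K,V)|$. These agree, by Lemma \ref{L:Tate}.

Suppose now that the form is nondegenerate, and let $|V|=d^2$. There is a
unique $\chi$ over $\theta$. It is afforded on a space $U\otimes Y$, where
$\dim Y=d$ and $M$ acts on the first factor. The group $\cG:=\cE/M$ acts on
$B:=\End_M(U\otimes Y)=\End(Y)$. As $V$-module, $B$ is regular. So $V$ acts
faithfully and $B^V=\Kb$. Each map $T$ attached to $\chi$ is the tensor
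product of a map attached to $\theta$ and a semilinear bijection of $Y$. This
gives $\beta(\cE,\chi)=\beta(\cH,\theta)+b(\cH/M)$. So the required identity
is $S(\cG)=\|d\|^{-1}$.

By Lemma \ref{L:ramified}, we are left to determine a sign, when $\ell=2$ and
$V$ is unramified. Then $\Gamma$ acts on $V$ through a cyclic group of odd
order $n>1$, and we use a second induction, on $n$. Let $K'/K$ be unramified
of prime degree $s\mid n$, and let $\cG'$ be the preimage of $\Gamma_{K'}$ in
$\cG$. Over $K'$, either $V$ is reducible or $n$ is smaller. So
$S(\cG')=\|d\|^{-s}$. Formula \eqref{E:S} also holds over $K'$, and its
summands are $\pm1$. They are constant on the orbits of $\Gal(K'/K)$. As $s$
is odd, restriction identifies $H^1(K,V)$ with the fixed classes, and it
preserves the summands. Moreover $|H^0(K',V)|\equiv1\pmod s$. Therefore
$$
S(\cG)\equiv S(\cG')\equiv\|d\|^{-1}\pmod s.
$$
Since $\|d\|^{-1}$ is a power of $2$, the sign is positive.
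\end{proof}
\end{Lemma}

Take $\cE=G\times\Gamma$. The fixed characters $\chi\in\Irr(G)$ are those with
values in $K$. For these, $\beta(\cE,\chi)$ is, up to sign, the class of the
corresponding simple component of $KG$. So its order is the Schur index of
$\chi$ over $K$. Set $\nu_K(\chi):=\eps(\beta(\cE,\chi))$, and set
$\nu_K(\chi):=0$ if $\chi$ is not $K$-valued. Let $n_i(G)$ be the number of
$K$-valued irreducible characters of $G$ that have Schur index $i$ over $K$.

\begin{Corollary}\label{C:solvable}
If $G$ is solvable, then
$$
N_K(G)=\sum_{\chi\in\Irr(G)}\nu_K(\chi)\,\big\|\chi(1)/|G|\big\|.
$$
If in addition the Schur indices of $G$ over $K$ divide $4$, then
$N_K(G)\equiv n_1(G)-n_2(G)\pmod{q-1}$.
\begin{proof}
The formula is the case $M=1$ of Lemma \ref{L:Clifford}. If $\chi$ is
$K$-valued of index $4$, then $\nu_K(\chi)=\pm i$, and the terms of $\chi$ and
its dual cancel. Each of the absolute values is a nonnegative power of $q$.
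\end{proof}
\end{Corollary}

With ${\mathbb R}$ in place of $K$, this formula is the Frobenius-Schur count
of the solutions of $t^2=1$. For $p$-groups, character formulas for $N_K(G)$
are due to M. Yamagishi \cite{Yamagishi}; see also \cite{GropperBenBassat}.

A. Dress \cite{Dress} showed that the Burnside ring of any finite group $G$
contains an idempotent $\omega=\sum_Ha_H[G/H]$ whose mark at a subgroup is $1$
if that subgroup is solvable, and $0$ otherwise. The $a_H$ are integers, and
only solvable $H$ occur. We use $\omega$ to pass from solvable groups to $G$.

\begin{Lemma}\label{L:Mackey}
Let $\Phi$ be a Mackey functor for $G$, with values in finite dimensional
spaces over $\overline\F_2$. Suppose that $\omega$ acts as the identity on
$\Phi$. Then $\dim\Phi(G)=\sum_Ha_H\dim\Phi(H)$.
\begin{proof}
We may assume that $\Phi$ is simple. By the classification of J. Th\'evenaz
and P. Webb \cite{ThevenazWebb}, there are a subgroup $P$ of $G$ and a simple
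module $V$ for $\overline N:=N_G(P)/P$ such that, for each finite $G$-set $X$,
$$
\Phi(X)\cong{\rm Tr}_1^{\overline N}\big(\overline\F_2[X^P]\otimes V\big).
$$
In particular $\Phi$ vanishes on the proper subgroups of $P$, but not on $P$.
So $\omega$ acts on $\Phi(P)$ by its mark at $P$. It follows that $P$ is
solvable.

A theorem of S. B. Conlon \cite{Conlon} says that the isomorphism type of
$\overline\F_2[X^P]$ is determined by the marks of $X^P$ at those subgroups of
$\overline N$ that are cyclic modulo a normal $2$-subgroup. Their preimages in
$G$ are solvable. So $\dim\Phi(X)$ depends only on the marks of $X$ at solvable
subgroups. Write $\omega=[X^+]-[X^-]$, and compare $X^+$ with $X^-\sqcup G/G$.
\end{proof}
\end{Lemma}

Call a finite group \emph{$K$-admissible} if, for each of its irreducible
characters $\chi$, the Schur index over $K$ divides $4$ and the odd part of
$\Gal(K(\chi)/K)$ is cyclic. If $p=2$, then every finite group is
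$K$-admissible. For the indices divide $2$, and a cyclotomic extension of $K$
has a $2$-group as inertia group. This brings us to the congruence that was
used in Corollary \ref{C:Weyl}.

\begin{Theorem}\label{T:main}
Let $K$ be a finite extension of $\Q_p$. Suppose that $G$ and all its solvable
subgroups are $K$-admissible, as is always the case if $p=2$.
\newline
(i) We have $N_K(G)\equiv n_1(G)-n_2(G)\pmod{q-1}$.
\newline
(ii) If $G$ has a rational character table, and $a$ is as in Lemma
\ref{L:weights}, then $a$ extends to $K$ if and only if $q-1$ divides
$2n_2(G)$. In particular, it extends if every representation of $G$ can be
realized over $\Q$.
\begin{proof}
For $H\leq G$ we have
$N_K(H)=\frac1{|G|}\sum_\rho|(G/H)^{\rho(\Gamma)}|$, summed over
$\rho\in\Hom(\Gamma,G)$. Every finite quotient of $\Gamma$ is solvable. So
$N_K(G)=\sum_Ha_HN_K(H)$. In view of Corollary \ref{C:solvable}, part (i) will
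follow once we show that
\begin{equation}\label{E:ni}
n_i(G)=\sum_Ha_Hn_i(H),\quad\text{for $i=1,2$.}
\end{equation}

Write $\Gal(K(\mu_{|G|})/K)=A\times A'$, where $A$ is a $2$-group and $A'$ has
odd order. Let $F$ be the fixed field of $A$. As $|F:K|$ is odd, the Schur
indices of a character over $F$ and over $K$ have the same $2$-part. For
$H\leq G$ and $m=1,2$, let $\Omega_m(H)$ be the set of $A$-fixed characters in
$\Irr(H)$ for which this $2$-part divides $m$. This is an $A'$-set.

Let $C(H)$ be the $\Z_{(2)}$-span of $\Irr(H)$, and let $C_F(H)$ be the span of
the characters of $FH$-modules. The $A$-orbit sums in $\Irr(H)$ are a basis of
$C(H)^A$. Multiplying each by its Schur index over $F$ gives a basis of
$C_F(H)$. Form the quotient of $C(H)^A$ by $2C(H)^A$ and by the relative traces
from the proper subgroups of $A$. It has the $A$-fixed irreducible characters
as an $\F_2$-basis. The image in this quotient of
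$\{x\in C(H)^A\mid mx\in C_F(H)\}$ is $\F_2\Omega_m(H)$.

These constructions are compatible with induction, restriction, conjugation
and the action of $A'$. So $H\mapsto\F_2\Omega_m(H)$ is a Mackey functor on
which $A'$ acts. The virtual permutation character of $\omega$ is $1_G$, since
cyclic groups are solvable. Thus $\omega$ acts as the identity on $C$, and on
its subquotients. Extend scalars to $\overline\F_2$, and apply Lemma
\ref{L:Mackey} to each $A'$-isotypic component. As $|A'|$ is odd, we find that
$\Omega_m(G)$ and $\sum_Ha_H\Omega_m(H)$ afford the same character of $A'$.

By admissibility, each orbit that occurs in these sets has the form $A'/A''$,
with $A'/A''$ cyclic. The permutation characters of such $A'$-sets are linearly
independent. Indeed, a linear character with kernel $A''$ occurs only in those
whose point stabilizer lies in $A''$. It follows that
$$
|\Omega_m(G)^{A'}|=\sum_Ha_H|\Omega_m(H)^{A'}|.
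$$
For a $K$-admissible group, the number of fixed points is $n_1$ if $m=1$, and
$n_1+n_2$ if $m=2$. This proves \eqref{E:ni}, and with it part (i).

If $G$ has a rational character table, then its Schur indices are at most $2$,
by the Brauer-Speiser theorem. So $k(G)=n_1(G)+n_2(G)$. Part (ii) now follows
from part (i) and Lemma \ref{L:weights}.
\end{proof}
\end{Theorem}

For odd $p$ and arbitrary $G$, the argument still determines the permutation
characters of the sets $\Omega_m(G)$. But these need not determine the numbers
of fixed points, and Schur indices other than $1$, $2$ and $4$ can occur. This
is why we quoted \cite{Bhargava,Kedlaya} for the classical Weyl groups at odd
primes.

Finally, a rational character table would not have been enough in Corollary
\ref{C:Weyl}. The Schur indices matter.

\begin{Corollary}
Suppose that $G$ has a rational character table and a mass formula. Then every
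representation of $G$ can be realized over $\Q_2$. In particular, the
quaternion group of order $8$ has no mass formula.
\begin{proof}
Let $c$ be proper, with $M(K,c)=f(q^{-1})$ for all $K$. Consider the fields with
$p\nmid|G|$. The description of the tame types in Lemma \ref{L:weights} shows
that $f$ has integer coefficients and that $f(1)=k(G)$. So
$|G|N_K(G)\equiv|G|k(G)\pmod{q-1}$, for every $K$ of characteristic $0$.

Take $K$ to be unramified of odd degree $j$ over $\Q_2$. Then $n_2(G)$ does not
depend on $j$. By Theorem \ref{T:main}, the integer $2|G|n_2(G)$ is divisible
by $2^j-1$ for all odd $j$. So $n_2(G)=0$. The last statement holds because
Hamilton's quaternions do not split over $\Q_2$.
\end{proof}
\end{Corollary}

\end{document}
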